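# A Short Proof of the Interpolation Theorem for QR Factors of Laurent Polynomial Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interpolation-based QR decomposition in MIMO-OFDM receivers rests on a theorem of Cescato and Bölcskei: after a suitable rescaling, the QR factors of a Laurent polynomial matrix are Laurent polynomial matrices of bounded degree. The theorem allows the matrix to lose rank, in which case its QR factors are not unique. We prove the full theorem by taking the determinant of one product of two triangular matrices. The argument involves no orthogonalization procedure, no division, and no distinction between ranks.

## 1. Introduction and Outline

Many receivers for multiple-input multiple-output (MIMO) systems with orthogonal frequency-division multiplexing (OFDM) need the QR factors of a channel matrix at every data-carrying tone. These channel matrices are samples of a single Laurent polynomial (LP) matrix on the unit circle. One would therefore like to factor a few of them and interpolate the rest. The obstacle is that the QR factors of an LP matrix are usually not LP matrices.

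In [1, Theorem 9], Cescato and Bölcskei overcome this obstacle by rescaling the columns of $Q$ and the rows of $R$. Their proof introduces an ordered column rank, establishes partial uniqueness of the QR factors, unfolds the Gram–Schmidt recursion into determinants, and then checks the resulting formulas separately for dependent columns. They also treat the subject in [2], whose text we have not compared. All references to their proof are to [1].

For independent columns, the underlying algebra is much older. Determinantal formulas for the Gram–Schmidt vectors can be found in [3, Ch. IX]. In [4], Gram determinants are used to clear the denominators of these vectors for an integer lattice basis, and in [5] the orthogonalization is carried out by exact division. In [6], orthogonalization is performed by Gaussian elimination on $[A^TA\ \ A^T]$. In [7], the same matrix is reduced by the fraction-free method of [8], which gives a fraction-free QR decomposition.

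The purpose of this paper is to obtain the theorem of [1] directly from the equations that define a QR decomposition.

**Contributions.**

- We derive a determinantal formula for the rescaled factors by one computation, valid for every matrix and every choice of its QR factors. The formula itself is known: it is classical for independent columns, and its Laplace expansion is established for all ranks in [1]. Reading minors off triangular factors is also a classical device, used for LU decomposition in [3, Ch. II]. Our contribution is to apply this device to the given QR factors with one column left free, which makes the rank irrelevant.
- We deduce all three degree bounds of [1, Theorem 9] under the original hypotheses. The only facts about determinants that we use are multiplicativity, the value for a triangular matrix, and the expansion as a sum over permutations.

**Outline of the paper.** Section 2 collects the definitions. Section 3 states and proves the theorem. Section 4 records consequences for MIMO-OFDM, Section 5 compares the proof with earlier ones, and Section 6 contains closing remarks.

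## 2. Mathematical Preliminaries

### 2.1. Notation

We write $\mathcal U$ for the unit circle in $\mathbb C$ and $e_p$ for the $p$th standard basis vector. The superscripts $T$ and $H$ mean transpose and conjugate transpose.

The $k$th columns of $A$ and $Q$ are $a_k$ and $q_k$, and $A_k$ and $Q_k$ are the matrices formed by their first $k$ columns. For the square matrix $R$, the $k$th row is $r_k^T$, the $k$th diagonal entry is $\rho_k$, and the leading $k\times k$ block is $R_k$.

### 2.2. QR Decomposition

We adopt the notion of QR decomposition used in [1], which places no restriction on rank.

**Definition 1.** Let $A\in\mathbb C^{P\times M}$ with $P\ge M$. Matrices $Q\in\mathbb C^{P\times M}$ and $R\in\mathbb C^{M\times M}$ are *QR factors* of $A$ if

$$A=QR,\qquad R=Q^HA,\tag{1}$$

the matrix $R$ is upper triangular with real $\rho_1,\dots,\rho_M\ge0$, and those columns of $Q$ that do not vanish form an orthonormal system.

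The rescaling introduced in [1] is given by $\Delta_0=1$ and, for $k=1,\dots,M$,

$$\Delta_k=\rho_1^2\cdots\rho_k^2,\qquad \tilde q_k=\Delta_{k-1}\rho_k\,q_k,\qquad \tilde r_k^T=\Delta_{k-1}\rho_k\,r_k^T.\tag{2}$$

### 2.3. Laurent Polynomials

**Definition 2.** Let $V_1,V_2\ge0$ be integers. For a matrix-valued function $F$ on $\mathcal U$, we write $F(s)\sim(V_1,V_2)$ if there are constant matrices $C_v$ with

$$F(s)=\sum_{v=-V_1}^{V_2}C_vs^{-v}\qquad\text{for all }s\in\mathcal U.$$

Such a function is an *LP matrix* of *maximum degree* $V_1+V_2$.

The relation $F(s)\sim(V_1,V_2)$ can be checked entry by entry and is preserved by linear combinations. If $F(s)\sim(V_1,V_2)$ and $G(s)\sim(W_1,W_2)$ have compatible sizes, then

$$F^H(s)\sim(V_2,V_1),\qquad F(s)G(s)\sim(V_1+W_1,\;V_2+W_2),\tag{3}$$

because $\bar s=s^{-1}$ on $\mathcal U$ and exponents add under multiplication.

## 3. QR Decomposition of an LP Matrix

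### 3.1. The Interpolation Theorem

**Theorem 3** (Cescato and Bölcskei [1, Theorem 9]). *Let $A:\mathcal U\to\mathbb C^{P\times M}$, $P\ge M$, satisfy $A(s)\sim(V_1,V_2)$, and put $V=V_1+V_2$. At each $s\in\mathcal U$, choose any QR factors of $A(s)$ and rescale them by (2). Then, for $k=1,\dots,M$:*

1. $\Delta_k(s)\sim(kV,\,kV)$;
2. $\tilde q_k(s)\sim\big((k-1)V+V_1,\;(k-1)V+V_2\big)$;
3. $\tilde r_k^T(s)\sim(kV,\,kV)$.

The matrix $A(s)$ may be rank-deficient at some or all points of $\mathcal U$, and the chosen factors need not depend continuously on $s$.

### 3.2. Proof of Theorem 3

Fix $k$. Step 1 expresses $\tilde q_k$ in terms of $A$ at a single point, and Step 2 counts degrees.

**Step 1.** Fix $s\in\mathcal U$ and omit it from the notation. We claim that, for every $x\in\mathbb C^P$,

$$\boxed{\;\tilde q_k^Hx=\det\big(A_k^H\,[\,a_1\ \cdots\ a_{k-1}\ \ x\,]\big).\;}\tag{4}$$

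Put $X=[\,a_1\ \cdots\ a_{k-1}\ \ x\,]$, which for $k=1$ is just $x$. Since $A=QR$ and $R$ is upper triangular, we have $A_k=Q_kR_k$. Since $Q^HA=R$, the first $k-1$ columns of the $k\times k$ matrix $Q_k^HX$ are those of $R_k$. Hence $Q_k^HX$ is upper triangular, whatever its last column may be. Therefore

$$
A_k^HX=R_k^H\,(Q_k^HX)=
\begin{bmatrix}
\rho_1&&&\\
\vdots&\ddots&&\\
\ast&\cdots&\rho_{k-1}&\\
\ast&\cdots&\ast&\rho_k
\end{bmatrix}
\begin{bmatrix}
\rho_1&\cdots&\ast&\ast\\
&\ddots&\vdots&\vdots\\
&&\rho_{k-1}&\ast\\
&&&q_k^Hx
\end{bmatrix},
$$

where blank entries are zero and we have used that the $\rho_i$ are real. Taking determinants gives $\det(A_k^HX)=\Delta_{k-1}\rho_k\,q_k^Hx=\tilde q_k^Hx$, which is (4).

**Step 2.** Take $x=e_p$ in (4). For all $s\in\mathcal U$, the $p$th entry of $\tilde q_k^H(s)$ is then the determinant of the matrix with columns

$$A_k^H(s)a_1(s),\ \dots,\ A_k^H(s)a_{k-1}(s),\ \ A_k^H(s)e_p.$$

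By (3), the first $k-1$ columns are $\sim(V,V)$ and the last is $\sim(V_2,V_1)$. Each term of the determinant is a signed product of one entry from each column, so

$$\tilde q_k^H(s)\sim\big((k-1)V+V_2,\;(k-1)V+V_1\big).\tag{5}$$

Taking the conjugate transpose gives Property 2. From $R=Q^HA$ and (2) we get $\tilde r_k^T(s)=\tilde q_k^H(s)A(s)$, so (3) and (5) give Property 3. Finally, the $k$th entry of $\tilde r_k^T$ is $\Delta_{k-1}\rho_k^2=\Delta_k$, which gives Property 1. $\qquad\blacksquare$

## 4. Application to MIMO-OFDM

A channel of order $L$ with $M$ transmit and $P\ge M$ receive antennas has a $P\times M$ transfer function $A(s)\sim(0,L)$. An LP of maximum degree $d$ is a power of $s$ times a polynomial of degree at most $d$, so it is determined by $d+1$ samples. By Theorem 3, $\tilde q_k(s)$ and $\tilde r_k^T(s)$ can thus be interpolated from $2kL+1$ tones, and all rescaled factors from $2ML+1$ tones. This is the fact on which the algorithms of [1] are built. As noted there, minimum mean-square error receivers are covered by applying the theorem to $[A^T(s)\ \ \alpha I_M]^T\sim(0,L)$ with a constant $\alpha>0$.

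For a square matrix, $P=M\ge2$, formula (4) shows a little more. Define the row vector $u^H$ by $u^Hx=\det[\,a_1\ \cdots\ a_{M-1}\ \ x\,]$. For $k=M$, both factors inside the determinant in (4) are square, so

$$\tilde q_M=(\det A)\,u,\qquad \tilde r_M^T=\tilde q_M^HA=|\det A|^2\,e_M^T.$$

The corresponding common factor in fraction-free QR decomposition is identified in [9]. Counting degrees as in Step 2, $u(s)$ and $\det A(s)$ have maximum degrees $(M-1)L$ and $ML$, and neither exceeds $2(M-1)L$. If these two functions are interpolated in place of $\tilde q_M(s)$ and $\tilde r_M^T(s)$, then $2(M-1)L+1$ tones suffice.

## 5. Comparison with Earlier Proofs

**The original proof.** The argument in [1, Sec. 4.3] draws on three preparatory propositions and on uniqueness of the full-rank QR decomposition. It then uses an induction on row operations, an adjugate computation, and a Laplace expansion for dependent columns. Step 1 replaces all of this, retaining only the immediate relation $A_k=Q_kR_k$. Step 2 is essentially the degree count of [1], except that Property 1 is read off Property 3.

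**The classical route.** The shortest earlier argument known to us is obtained by adapting the reasoning in [3, 4]. Before degrees can be counted, it requires four steps:

1. Identify $\rho_kq_k$ with the component of $a_k$ orthogonal to $a_1,\dots,a_{k-1}$, assuming independent columns.
2. Prove the Gram determinant formula $\Delta_k=\det(A_k^HA_k)$.
3. Solve the normal equations for that component by Cramer's rule, and cancel the denominator against $\Delta_{k-1}$.
4. Extend the result to arbitrary QR factors of a matrix with dependent columns.

The usual proof of the second item takes determinants in $A_k^HA_k=R_k^HR_k$. This is our Step 1 with $x=a_k$. Leaving $x$ free adds no work to that computation and makes the other three items unnecessary.

On the classical route, the fourth item does not follow from continuity of the factors in $s$. For example, $A(s)=\operatorname{diag}(1-s^{-1},\,1)$ has $\rho_2(s)=1$ for $s\ne1$, while at $s=1$ every pair

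$$Q=\begin{bmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{bmatrix},\qquad R=\begin{bmatrix}0&\sin\theta\\0&\cos\theta\end{bmatrix},\qquad 0\le\theta\le\frac\pi2,$$

satisfies Definition 1. Step 1 applies to each of these pairs as it stands.

**Fraction-free elimination.** The approach of [7, 9] relies on the exactness of the divisions in Bareiss's algorithm [8] and works with nonzero pivots. To obtain Theorem 3 from it, one must also match the output of the algorithm with (2) and supply the fourth item above. Section 3.2 needs none of these steps.

## 6. Conclusions and Outlook

The interpolation theorem follows from the two equations in (1) and from the fact that an upper triangular matrix stays upper triangular when its last column is replaced. Beyond (1), the proof uses only that $R$ is upper triangular with a real diagonal.

Cescato and Bölcskei ask whether their rescaling yields the lowest possible maximum degree. Section 4 shows that for square matrices with $M\ge2$, the same information is carried by LPs of lower maximum degree. We have not determined the lowest attainable degree, for either square or tall matrices.

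## References

[1] D. Cescato and H. Bölcskei, Interpolation-based QR decomposition in MIMO-OFDM systems, arXiv:0908.3463 (2009).

[2] D. Cescato and H. Bölcskei, QR decomposition of Laurent polynomial matrices sampled on the unit circle, *IEEE Trans. Inf. Theory* 56 (2010), 4754–4761.

[3] F. R. Gantmacher, *The Theory of Matrices*, Vol. 1, Chelsea, New York, 1959.

[4] A. K. Lenstra, H. W. Lenstra, Jr., and L. Lovász, Factoring polynomials with rational coefficients, *Math. Ann.* 261 (1982), 515–534.

[5] Ú. Erlingsson, E. Kaltofen, and D. Musser, Generic Gram–Schmidt orthogonalization by exact division, in *Proc. ISSAC 1996*, ACM, 275–282.

[6] L. Pursell and S. Y. Trimble, Gram–Schmidt orthogonalization by Gauss elimination, *Amer. Math. Monthly* 98 (1991), 544–549.

[7] W. Zhou and D. J. Jeffrey, Fraction-free matrix factors: new forms for LU and QR factors, *Front. Comput. Sci. China* 2 (2008), 67–80.

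[8] E. H. Bareiss, Sylvester's identity and multistep integer-preserving Gaussian elimination, *Math. Comp.* 22 (1968), 565–578.

[9] J. Middeke, D. J. Jeffrey, and C. Koutschan, Common factors in fraction-free matrix decompositions, arXiv:2005.12380 (2020).
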